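# Logarithmically Many Directions Faithfully Discretize the Verbose Transforms of Well-Shaped Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The verbose persistent homology, Betti, and Euler characteristic transforms describe a shape by one descriptor for each direction. The known faithful discretizations of a simplicial complex are fitted to that complex and have at least linear size, and linear size is necessary in the worst case. We show that a well-shaped complex with $n$ simplices needs only $O(\log n)$ directions, which can be chosen without looking at the complex. These directions distinguish it from every other complex, well-shaped or not. The result covers all three transforms for thick complexes of dimension at most two in $\mathbb R^2$ and $\mathbb R^3$. It covers the first two transforms for a broad class of flag complexes in every dimension. For lattice meshes, the number of directions is independent of $n$. We also prove guarantees for uniformly sampled directions.

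## 1 Introduction

The persistent homology transform and the Euler characteristic transform of Turner, Mukherjee, and Boyer [14] assign a topological descriptor to each direction in $\mathbb S^{d-1}$. The full family of descriptors determines the shape [5, 10, 14], but an application can compute only finitely many of them. It is therefore important to know how many directions are needed for a *faithful* representation, one shared by no other shape, and how to choose them.

Curry, Mukherjee, and Turner [5] bound this number in terms of the flatness and complexity of the shape. Their bound grows as a mesh of a smooth shape is refined, and some growth is unavoidable for the usual, *concise*, descriptors [6, 9]. *Verbose* descriptors also record the events of length zero. For these, Belton et al. [1] gave faithful sets of size $O(n_0^2)$ for plane graphs with $n_0$ vertices. This was improved in [8] to $O(d+n_1\log n_0)$ for graphs in $\mathbb R^d$ with $n_1$ edges. Fasy, Micka, Millman, Schenfisch, and Williams [7] gave explicit faithful sets of size $O(n2^\kappa+d)$ for complexes of dimension $\kappa<d$ with $n$ simplices in general position; see also [13].

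All of these bounds are at least linear, and the directions depend on the complex. Fasy, Millman, and Schenfisch [9] prove a linear lower bound in the worst case, and raise the problem of identifying the complexes whose faithful sets have size independent of the size of the complex. Such a guarantee is known for images on a cubical grid, when they are compared with other such images [3]. Applications, meanwhile, typically use a few dozen fixed directions with no guarantee [6].

In this paper, we show that the linear lower bound disappears under a scale-invariant condition of mesh quality. Our first main result, Theorem 3.3, gives sufficient conditions for faithfulness that do not ask for any direction to be perpendicular to any simplex. Our second, Theorem 5.2, shows that a randomly rotated grid of $O(\log n)$ directions meets these conditions with high probability. The grid is equally spaced on the *Mercator map* of the sphere. For lattice meshes and subdivided polyhedra, a constant number of directions suffices (Corollary 5.3). For a general complex, only the exceptional simplices need directions of their own (Theorem 5.4). Section 6 treats uniform sampling. There we show that a constant fraction of all directions distinguishes a well-shaped complex from any other given complex.

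The idea is as follows. A fixed set of directions reveals roughly where the edges at a vertex point. It does not reveal their lengths, and two opposite edges hide each other. Sweeping through the vertices, as in [8, 13], resolves both problems for edges that are steep relative to the sweep. The obstacle is that a curved mesh has nearly horizontal edges. The Mercator grid measures even a very small slope to within a constant *relative* error, and this is enough to keep the sweep going.

## 2 Background Definitions

### 2.1 Directional Transforms

A *complex* in $\mathbb R^d$, $d\ge2$, is a finite abstract simplicial complex $K$ whose vertices are distinct points of $\mathbb R^d$. When we measure distances, a simplex stands for its convex hull. We write $K_k$ for the set of $k$-simplices, $n_k=|K_k|$, and $n=\sum_k n_k$. We do not assume general position or embeddedness unless we say so.

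The height of a simplex $\sigma$ in direction $s$ is $\max_{v\in\sigma}s\cdot v$. Add the simplices one at a time in order of height, with faces before cofaces. Following [7], we consider three descriptors.

- The *verbose persistence diagram* (VPD) records the heights of all persistence pairs, including pairs of length zero.
- The *verbose Betti function* (VBF) counts, in each dimension and up to each height, the simplices that create a homology class and those that destroy one.
- The *verbose Euler characteristic function* (VECF) counts the even-dimensional and the odd-dimensional simplices up to each height.

Letting $s$ range over $\mathbb S^{d-1}$ gives the transforms VPHT, VBT, and VECT. We write $D(K,s)$ for the descriptor of type $D$.

**Definition 2.1 (Faithful).** A set $S\subset\mathbb S^{d-1}$ is *faithful* for $K$ and $D$ if no complex $L\neq K$ in $\mathbb R^d$ satisfies $D(L,s)=D(K,s)$ for all $s\in S$.

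Our upper bounds use only the following information, which is given by the Simplex Count lemma of [7] and the definitions.

**Lemma 2.2 (Simplex Count).** *The VPD and the VBF each determine the number of $k$-simplices at every height, for every $k$. The VECF determines the numbers of even-dimensional and odd-dimensional simplices at every height. In particular, all three determine the set of vertex heights.*

A direction is *generic* for $K_0$ if it gives the vertices distinct heights. For generic $s$, the *$k$-indegree* $\operatorname{in}_k^K(v,s)$ is the number of $k$-simplices whose highest vertex is $v$. Once $K_0$ is known, the VPD and the VBF give all indegrees.

### 2.2 Well-Shaped Complexes

Fix $0<\theta\le1$.

**Definition 2.3 (Thick, Clear, Flag).** A complex $K$ is *$\theta$-thick* if
$$\operatorname{dist}(\sigma,\tau)\ge\theta\operatorname{diam}(\sigma)$$
for all $\sigma,\tau\in K$ with no common vertex. An edge $[p,q]$ is *$\theta$-clear* if every other vertex at distance less than $\theta|p-q|$ from it is adjacent to both $p$ and $q$. A *hollow simplex* of $K$ is a simplex $\sigma\notin K$ with $2\le\dim\sigma\le\dim K$ whose proper faces all lie in $K$. We call $K$ *flag* if it has no hollow simplex.

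Thickness is a scale-free version of the combinatorial thickness of Gromov and Guth [11]. It excludes thin simplices and near collisions, but allows flat regions, collinear edges, and graded element sizes. Every edge of a $\theta$-thick complex is $\theta$-clear. With our convention, the flag complexes are the skeleta of clique complexes, so all graphs are flag.

**Definition 2.4 (Well-Shaped).** A complex is *well-shaped* if it has one of the following types.

- **Type I.** It is $\theta$-thick, has dimension at most two, and lies in $\mathbb R^2$ or $\mathbb R^3$.
- **Type II.** It is flag, its edges are $\theta$-clear, and each vertex lies on at most $\Delta$ edges. The dimensions of the complex and of the ambient space are arbitrary.

For example, take points at mutual distance at least $\rho r$, where $0<\rho\le1$. Their Vietoris–Rips complex at scale $r$ has Type II with $\theta=\rho/2$ and $\Delta\le(1+2/\rho)^d$. Indeed, a point within $\rho r/2$ of an edge $[p,q]$ and farther than $r$ from $p$ would be closer than $\rho r$ to $q$.

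**Lemma 2.5 (Thick Links).** *Let $v$ be a vertex of a $\theta$-thick complex.*

*(i) If $\alpha,\beta$ are disjoint simplices of the link of $v$, and $x\in\alpha$, $x'\in\beta$, then $\angle xvx'\ge\theta$.*

*(ii) If $v,a,b$ are pairwise adjacent, then $\angle avb\le\pi-\theta$.*

*Proof.* For (i), suppose $|x-v|\le|x'-v|$. The segment $[v,x']$ lies in the simplex $\beta\cup\{v\}$ and passes within $|x-v|\cdot\angle xvx'$ of $x$. That simplex shares no vertex with $\alpha$ and has diameter at least $|x-v|$. Thickness gives the claim.

For (ii), we may assume that the angle is obtuse. Then
$$\theta|a-b|\le\operatorname{dist}(v,[a,b])=|v-a|\sin\angle vab\le|a-b|\,(\pi-\angle avb).\qquad\square$$

By (i) and a packing argument, the degrees in a $\theta$-thick complex are at most $(1+\pi/\theta)^d$. For Type I, we let $\Delta$ be this number with $d=3$, rounded up.

### 2.3 Tools for Building a Faithful Discretization

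Fix a direction $s_0$, called the *pole*. The words "above" and "below" refer to $s_0$ unless another direction is named. The *equator* is $\mathbb S^{d-1}\cap s_0^\perp$. We write $\langle u\rangle=\sqrt{1+|u|^2}$.

If $q$ is below $p$, then $q-p=h\,(u-s_0)$ for a unique $h>0$ and $u\in s_0^\perp$. We call $u=u_p(q)$ the *drift* of $[p,q]$. Note that $|p-q|=h\langle u\rangle$. The edge is *$R$-steep* if $\langle u\rangle\le R$. If two downward edges at $p$ make an angle of at least $\theta$, then their drifts $a,b$ satisfy
$$|a-b|\ge\langle b\rangle\sin\theta\ge\theta\langle b\rangle/2. \tag{1}$$

For $\omega$ on the equator and $t\in\mathbb R$, let $s(\omega,t)=(\omega+ts_0)/\langle t\rangle$. Then
$$q\text{ is lower than }p\text{ in direction }s(\omega,t)\iff\omega\cdot u_p(q)<t. \tag{2}$$
The number $\operatorname{arsinh}t$ is the height of $s(\omega,t)$ on the Mercator map. Because $\cosh(\psi+\eta)\le e^\eta\cosh\psi$, we have
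$$|\operatorname{arsinh}x-\operatorname{arsinh}y|\le\eta\le\tfrac12\implies|x-y|\le2\eta\langle y\rangle. \tag{3}$$

**Definition 2.6 (Fan).** Let $0<\eta\le\frac12$ and $R\ge1$, and let $\Omega$ be a finite subset of the equator. An *$(\eta,R)$-fan over $\Omega$* is a set
$$\{\pm s_0\}\cup\{\pm s(\omega,t):\omega\in\Omega,\ t\in T_\omega\}$$
with the following properties. Each $T_\omega\subset\mathbb R$ is finite, with $\min T_\omega\le-R/\eta$ and $\max T_\omega\ge R/\eta$. The values of $\operatorname{arsinh}$ at consecutive elements of $T_\omega$ differ by at most $\eta$. The components of $\mathbb R\setminus T_\omega$ are the *bins* of $\omega$.

If every direction of the fan is generic for $K_0$, then each number $\omega\cdot u_p(q)$ lies in a bin.

Set $\gamma=1$ if $d=2$, and $\gamma=1/(12\Delta\sqrt d)$ otherwise. We call $\Omega$ *spread* if, for any $\Delta$ vectors $x_i\in s_0^\perp$, some $\omega\in\Omega$ satisfies
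$$|\omega\cdot x_i|\ge\gamma|x_i|\quad\text{for all }i. \tag{4}$$
We call $\Omega$ *$\eta$-dense* if every point of the equator is within distance $\eta$ of it. We use the standard fact that, for a uniform unit vector $\omega$ in a space of dimension at most $d$,
$$\Pr\big(|\omega\cdot x|<\tau|x|\big)\le\tau\sqrt d. \tag{5}$$

**Lemma 2.7 (Spread Sets).** *Given $\Delta$ vectors, a uniformly random $\omega$ satisfies (4) with probability at least $5/6$. Every $\gamma$-dense set is spread. There is a spread set of size $O(\Delta d\log(\Delta d))$, and one of size one if $d=2$.*

*Proof.* The case $d=2$ is immediate. Otherwise, by (5), condition (4) holds even with $2\gamma$ in place of $\gamma$ with probability at least $5/6$. This gives the first two claims.

For the third, sample $m=\Delta\lceil d\log_2(3/\gamma)\rceil$ points of the equator independently. Fix a $\gamma$-dense set of at most $(3/\gamma)^{d-1}$ points $x'$. For each $x'$, the number $X$ of samples with $|\omega\cdot x'|<2\gamma$ has mean at most $m/(6\Delta)$. The Chernoff bound $\Pr(X\ge t)\le2^{-t}$ holds for $t\ge6\,\mathbb EX$ [12, Theorem 4.4], so $\Pr(X\ge m/\Delta)\le(\gamma/3)^d$. With positive probability, then, $X<m/\Delta$ for all $x'$. In that case each vector violates (4) for fewer than $m/\Delta$ samples, so the sample is spread. $\square$

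**Lemma 2.8 (Isolation).** *Let $\eta\le\gamma\theta/20$ and $b\in s_0^\perp$. Let $A\subset s_0^\perp$ consist of at most $\Delta$ vectors $a$, each with $\langle a\rangle\le R$ and $|a-b|\ge\theta\langle b\rangle/8$. If $\omega$ satisfies (4) for the vectors $a-b$, then*
$$|\operatorname{arsinh}(\omega\cdot a)-\operatorname{arsinh}(\omega\cdot b)|>\eta\quad\text{for all }a\in A.$$
*Consequently, in an $(\eta,R)$-fan over a spread set, there is an $\omega$ for which no bin contains both $\omega\cdot b$ and a point of $\omega\cdot A$.*

*Proof.* We have $|\omega\cdot(a-b)|\ge\gamma\theta\langle b\rangle/8>2\eta\langle\omega\cdot b\rangle$, so the inequality follows from (3). Hence no bounded bin contains both $\omega\cdot a$ and $\omega\cdot b$. The unbounded bins miss $\omega\cdot a$, because $|\omega\cdot a|<R$. $\square$

## 3 A Faithful Discretization

We now state the conditions under which a set of directions is faithful. The first is taken from [1, 7].

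**Definition 3.1 (Vertex-Isolating).** Directions $s_1,\dots,s_{d+1}$ are *vertex-isolating* for $K$ if $s_1,\dots,s_d$ are linearly independent and $s_{d+1}$ gives distinct heights to the points of the finite grid
$$G=\{x\in\mathbb R^d:s_i\cdot x\in s_i\cdot K_0\text{ for }1\le i\le d\}.$$

**Definition 3.2 (Adapted).** Let $K$ be well-shaped. An $(\eta,R)$-fan over $\Omega$ is *adapted* to $K$ if its directions are generic for $K_0$, all edges of $K$ are $R$-steep, and:

- for Type I, $\Omega$ is $\eta$-dense and $\eta\le\eta_0(\theta)$;
- for Type II, $\Omega$ is spread and $\eta\le\gamma\theta/20$.

The constant $\eta_0(\theta)>0$ is supplied by Lemma 4.6. We take it to be at most $\gamma\theta/20$, so the conditions for Type I imply those for Type II.

**Theorem 3.3 (Sufficient Conditions for Faithfulness).** *Let $K$ be well-shaped, and let $S$ contain vertex-isolating directions and an adapted fan. Then $S$ is faithful for $K$ and the VPD, and for $K$ and the VBF. If $K$ is $\theta$-thick and $\dim K\le2$, as is always the case for Type I, then $S$ is also faithful for $K$ and the VECF.*

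**Remark 3.4 (Role of the Hypotheses).** Nothing is assumed about the competing complex. It may have long edges, crossings, and simplices of any dimension. On the other hand, the size of a faithful set must depend on $\theta$, and concise descriptors need linearly many directions even for regular polygons; see Appendix A.

## 4 Reconstruction-Based Proof of Theorem 3.3

Let $L$ be a complex with the same descriptors as $K$ on $S$. We recover the vertices, then the edges, and then the remaining simplices. A simplex is *missing* if it lies in $K\setminus L$, and *new* if it lies in $L\setminus K$.

### 4.1 Vertex Reconstruction

This step is due to Belton et al. [1]. It is the only one that uses the vertex-isolating directions.

**Lemma 4.1 (Vertex Reconstruction).** *We have $L_0=K_0$.*

*Proof.* By Lemma 2.2, the sets of vertex heights agree in each direction $s_i$. Hence $K_0$ and $L_0$ both lie in $G$. They have the same heights in direction $s_{d+1}$, which is injective on $G$. $\square$

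### 4.2 Edge Reconstruction

**Lemma 4.2 (Edge Reconstruction).** *Suppose $L_0=K_0$. Suppose that $\operatorname{in}_1^L=\operatorname{in}_1^K$ on an $(\eta,R)$-fan of generic directions over a spread set, where $\eta\le\gamma\theta/20$. If the missing edges are $\theta$-clear in $K$ and $R$-steep, and at most $\Delta$ of them meet at any vertex, then $L_1=K_1$.*

*Proof.* Suppose not. Let $y$ be the highest vertex that is the lower endpoint of a missing or new edge. The number of edges with lower endpoint $y$ is $\operatorname{in}_1(y,-s_0)$, which is the same in $K$ and $L$. So there is a new edge $[p,y]$ with $p$ above $y$.

By the choice of $y$, every missing or new edge at $p$ points downward. Let $A$ and $B$ be the multisets of drifts of the missing and the new edges at $p$, respectively. Comparing $\operatorname{in}_1(p,s_0)$ gives $|A|=|B|$. Comparing $\operatorname{in}_1(p,s(\omega,t))$ and using (2), we see that $\omega\cdot A$ and $\omega\cdot B$ have equally many elements below each $t\in T_\omega$. They therefore have equally many elements in every bin.

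Let $b=u_p(y)\in B$, and let $a=u_p(q)\in A$ come from a missing edge $[p,q]$. By the choice of $y$, the vertex $q$ is not above $y$. Hence $[p,q]$ contains a point $x$ at the height of $y$. With $h=s_0\cdot(p-y)$, we have
$$|x-y|=h|a-b|,\qquad|p-q|\ge h\langle a\rangle.$$
The vertex $y$ is not adjacent to $p$ in $K$, and $[p,q]$ is $\theta$-clear. Thus $|x-y|\ge\theta|p-q|$, and so $|a-b|\ge\theta\langle a\rangle$. It follows that
$$\langle b\rangle\le\langle a\rangle+|a-b|\le2|a-b|/\theta.$$
This holds for every $a\in A$. Lemma 2.8 now gives a bin that contains $\omega\cdot b$ and no element of $\omega\cdot A$, a contradiction. $\square$

**Remark 4.3 (An Algorithm).** For well-shaped $K$, the same argument recovers the edges from the indegrees alone. Visit the vertices $y$ from top to bottom. For each $p$ above $y$, subtract the edges already found from the indegrees of $p$. This leaves, for each bin, a count of the undiscovered edges at $p$. Accept $[p,y]$ exactly when, for every $\omega\in\Omega$, the bin containing $\omega\cdot u_p(y)$ has a positive count. An edge passes this test, and the last paragraph of the proof shows that a non-edge fails it. The sweep makes $O(n_0^2|\Omega|)$ bin look-ups. The test is the query rule of a count-min sketch [4].

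### 4.3 Higher-Dimensional Simplex Reconstruction

For flag complexes, counting will finish the proof. For Type I, we must also rule out an exchange of triangles of $K$ for hollow triangles.

Throughout this subsection, $K$ has Type I and $L$ has the same vertices and edges as $K$. We also assume $\operatorname{in}_2^L=\operatorname{in}_2^K$ on an $(\eta,R)$-fan of generic directions over an $\eta$-dense set, where $\eta\le\gamma\theta/20$ and the edges of $K$ are $R$-steep. Let $c(\sigma)=1$ for new triangles, $c(\sigma)=-1$ for missing triangles, and $c(\sigma)=0$ otherwise.

Given a vertex $v$ and a direction $s$, let $x_a=1$ if $a$ is lower than $v$ in direction $s$, and $x_a=0$ otherwise. A triangle $[v,a,b]$ contributes $x_ax_b$ to $\operatorname{in}_2(v,s)$ and $(1-x_a)(1-x_b)$ to $\operatorname{in}_2(v,-s)$. Taking the difference and the sum, we obtain for every $s$ in the fan
$$\sum_{\sigma=[v,a,b]}c(\sigma)\,(x_a+x_b-1)=0,\qquad\sum_{\sigma=[v,a,b]}c(\sigma)\,\mathbf 1[x_a=x_b]=0. \tag{6}$$

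**Lemma 4.4 (Triangles at an Edge).** *Every edge lies in equally many missing and new triangles.*

*Proof.* Let $c'(e)=\sum_{\sigma\supset e}c(\sigma)$. The first equation of (6) reads $\sum_a c'([v,a])(x_a-\frac12)=0$.

Suppose $c'\ne0$, and let $v$ be the highest vertex on an edge with $c'\neq0$. Taking $s=s_0$ gives $\sum_a c'([v,a])=0$. Hence $\sum_a c'([v,a])\,x_a=0$ throughout the fan, and by (2) the downward edges at $v$ have total weight zero in every bin. By Lemma 2.5, inequality (1), and Lemma 2.8, each such edge is alone in some bin. So all of these weights vanish, a contradiction. $\square$

Lemma 4.4 implies $\sum_{\sigma\ni v}c(\sigma)=0$. The second equation of (6) therefore becomes
$$\sum_{\sigma=[v,a,b]}c(\sigma)\,\mathbf 1[x_a\ne x_b]=0. \tag{7}$$
Seen from $v$, triangles are arcs on a sphere, and (7) counts the arcs that cross a great circle. We study this situation next.

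Let $H$ be the closed lower hemisphere of $\mathbb S^2$, and let $E$ be its equator. An *arc system* consists of a finite set $W\subset H$ and two disjoint sets $M,N$ of great-circle arcs, each shorter than $\pi$ and with endpoints in $W$, such that:

- **(C1)** each point of $W$ is an endpoint of equally many arcs of $M$ and of $N$, and of at least one;
- **(C2)** no arc of $M$ has a point of $W$ in its interior, and arcs of $M$ without a common endpoint are disjoint;
- **(C3)** some point of $W$ is not on $E$.

Give the arcs of $N$ weight $1$ and those of $M$ weight $-1$. If $s^\perp$ misses $W$, let $f(s)$ be the total weight of the arcs whose endpoints are separated by $s^\perp$.

**Lemma 4.5 (Arc Systems Are Visible).** *For every arc system, $f$ is not identically zero.*

*Proof.* Suppose $f\equiv0$. For a great circle $\Gamma$, define three total weights:

- $X_\Gamma$, of the arcs with endpoints strictly on opposite sides of $\Gamma$;
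- $Z_\Gamma$, of the arcs contained in $\Gamma$;
- $\varphi_\Gamma(\alpha)$, for $\alpha\in\Gamma\setminus W$, of the arcs that are contained in $\Gamma$ and contain $\alpha$.

By (C2), arcs of $M$ do not overlap, so $\varphi_\Gamma\ge-1$. Equality means that $\alpha$ lies in one arc of $M$ in $\Gamma$ and in no arc of $N$ in $\Gamma$.

We claim that, whenever $\alpha\in\Gamma$ and $\pm\alpha\notin W$,
$$X_\Gamma-Z_\Gamma+\varphi_\Gamma(\alpha)+\varphi_\Gamma(-\alpha)=0. \tag{8}$$
To see this, turn $\Gamma$ slightly about the axis $\pm\alpha$, once in each sense. An arc with no endpoint on $\Gamma$ is separated by both new circles if it counts toward $X_\Gamma$, and by neither otherwise. An arc with exactly one endpoint on $\Gamma$ is separated by exactly one of them; let $Y$ be the total weight of such arcs. An arc in $\Gamma$ is separated by both if it contains $\alpha$ or $-\alpha$, and by neither otherwise. Adding the two values of $f$ gives
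$$2X_\Gamma+Y+2\varphi_\Gamma(\alpha)+2\varphi_\Gamma(-\alpha)=0.$$
Summing (C1) over $W\cap\Gamma$ gives $Y=-2Z_\Gamma$, and (8) follows.

For $\Gamma\neq E$, call the half-circle $\ell=\Gamma\cap H$ a *line*. All arcs lie in $H$, so (8) shows that $\varphi_\Gamma$ takes a single value $\varphi(\ell)$ on the interior points of $\ell$ outside $W$. For $\Gamma=E$, it shows that $\varphi_E(\alpha)+\varphi_E(-\alpha)$ is a constant $z$. A generic great circle crosses each line once and $E$ twice, so
$$z+\sum_\ell\varphi(\ell)=0. \tag{9}$$

*Step 1: $\varphi(\ell)\ge0$ for every line.* Suppose $\varphi(\ell)=-1$, where $\ell\subset\Gamma$. Then $\ell$ is covered by at least two arcs of $M$ and contains no arc of $N$, so $Z_\Gamma\le-2$. An arc of $M$ with endpoints strictly on opposite sides of $\Gamma$ would meet one of these arcs, contrary to (C2). Hence $X_\Gamma\ge0$. The left side of (8) is then at least $1$, a contradiction.

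*Step 2: $\varphi(\ell)=0$ for every line.* Suppose $\varphi(\ell_0)>0$. Then $z\le-1$ by (9) and Step 1. The line $\ell_0$ is covered by arcs, so its endpoints $\pm u_0$ lie in $W$.

Choose $\Gamma\ne E$ through $\pm u_0$ and through no other point of $W$. It contains no arc, so $X_\Gamma=0$ by (8). Now $X_\Gamma$ is the sum of $\varphi(\ell)$ over the lines not ending at $\pm u_0$, plus the weight of the arcs in $E$ that have $u_0$ or $-u_0$ in their interior. The latter arcs belong to $N$ by (C2). All terms are thus nonnegative, and so they vanish. In particular, $\varphi(\ell)=0$ for each line not ending at $\pm u_0$.

Because $z<0$, there is an $\alpha\in E$ with $\varphi_E(\alpha)=-1$. Let $e$ be the arc of $M$ in $E$ that contains $\alpha$. It is shorter than $\pi$, so it has an endpoint $u\neq\pm u_0$. No arc in $E$ has $u$ in its interior: an arc of $M$ cannot by (C2), and an arc of $N$ that did would contain all of $e$, including $\alpha$.

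On each line ending at $u$, the arcs ending at $u$ have total weight $\varphi(\ell)=0$. By (C1), the arcs in $E$ ending at $u$ also have total weight zero. Those on the side of $\alpha$ have total weight $-1$. Hence $\varphi_E(\alpha')=1$ for $\alpha'$ just beyond $u$. Then $\varphi_E(-\alpha')=z-1\le-2$, a contradiction.

*Step 3.* By (C1) and (C3), some arc $e\in M$ lies in a line $\ell$. Because $\varphi(\ell)=0$, some arc of $N$ overlaps $e$. By (C2) it contains $e$, and it is different from $e$. So it has a point $w\in W$ in its interior, and $w\notin E$.

On each line $\ell'$ through $w$, the arcs ending at $w$ have total weight $2\varphi(\ell')-2k_{\ell'}=-2k_{\ell'}$. Here $k_{\ell'}$ is the number of arcs in $\ell'$ that have $w$ in their interior, all of which belong to $N$. Since $k_\ell\ge1$, the arcs ending at $w$ have negative total weight. This contradicts (C1). $\square$

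**Lemma 4.6 (Triangle Reconstruction).** *There is an $\eta_0(\theta)>0$ such that, if $\eta\le\eta_0(\theta)$, then $L_2=K_2$.*

*Proof.* We first make Lemma 4.5 uniform. Call an arc system *$\rho$-robust* if the following hold.

- All arcs have length at most $\pi-\rho$.
- Some point of $W$ is at distance at least $\rho$ from $E$.
- Any two points of $W$ are at least $\rho$ apart. So are any arc of $M$ and any point of $W$ other than its endpoints, and any two arcs of $M$ without a common endpoint.

The $\rho$-robust systems have finitely many combinatorial types, and those of each type form a compact set. By Lemma 4.5, each system has a spherical cap on which $f$ is defined and nonzero. A smaller cap works for all nearby systems. By compactness, there is a $\delta(\rho)\in(0,1]$ such that every $\rho$-robust system has such a cap of radius $\delta(\rho)$.

Now let $d=3$, suppose $c\neq0$, and let $v$ be the highest vertex of a missing or new triangle. Project the missing and new triangles at $v$ radially onto the unit sphere about $v$, obtaining sets of arcs $M$ and $N$. Their endpoints are the directions of $u_v(a)-s_0$ for certain neighbors $a$ of $v$. By Lemmas 2.5 and 4.4, this is an arc system, and it satisfies the first and third conditions of $\theta$-robustness. However, all of its points may be very close to $E$. We correct this by rescaling.

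Choose $r=r(\theta)\ge4/\theta$ so that moving the endpoints of an arc of length at most $\pi-\theta$ by at most $1/r$ moves the arc by at most $\theta/4$ in Hausdorff distance. Let
$$\lambda=\max\Big\{1,\ \min_a|u_v(a)|/r\Big\}\le R,$$
and divide every drift by $\lambda$. If $\lambda>1$, each point moves along its meridian and stays within $\arctan(1/r)$ of $E$, so it moves by at most $1/r$. In all cases, some rescaled drift has norm at most $r$. The rescaled system is therefore $\rho$-robust, with
$$\rho=\min\{\theta/2,\arctan(1/r)\}.$$
Put $\delta=\delta(\rho)$, and require $\eta_0\le\delta^2/20$.

By (2), the direction $s(\omega,t)$ separates two original points exactly when $s(\omega,t/\lambda)$ separates the rescaled points. Thus (7) says that the function $f$ of the rescaled system vanishes at $s(\omega,t/\lambda)$ for all $\omega\in\Omega$ and $t\in T_\omega$. It remains to find one of these directions in the cap of radius $\delta$ on which $f\ne0$.

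Within $\delta/3$ of the center of the cap, there is a point $s(\omega^*,t^*)$ with $|t^*|\le3/\delta$. Choose $\omega\in\Omega$ within $\eta$ of $\omega^*$. Because $|\lambda t^*|\le R/\eta$, the definition of a fan and (3) give a $t\in T_\omega$ with $|t-\lambda t^*|\le2\eta\langle\lambda t^*\rangle$. Then
$$|t/\lambda-t^*|\le2\eta\langle t^*\rangle\le8\eta/\delta.$$
So $s(\omega,t/\lambda)$ is within $10\eta/\delta\le\delta/2$ of $s(\omega^*,t^*)$. It lies in the cap, a contradiction.

If $d=2$, regard $\mathbb R^2$ as a vertical plane in $\mathbb R^3$. Then $f(s)$ depends only on the direction of the projection of $s$ to this plane. The cap projects onto an arc of $\mathbb S^1$ of radius at least $\delta$, and the same argument applies. $\square$

### 4.4 Proof of Theorem 3.3 for the VPHT and the VBT

By Lemmas 2.2, 4.1, and 4.2, the complexes $K$ and $L$ have the same vertices, the same edges, and the same number of simplices in each dimension.

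If $K$ has Type I, then $\dim L\le2$, and Lemma 4.6 gives $L=K$. If $K$ has Type II, then each simplex of $L$ is a clique of the graph of $K$ with dimension at most $\dim K$. Hence $L\subseteq K$, and the simplex counts force equality. $\square$

### 4.5 Proof of Theorem 3.3 for the VECT

Let $K$ be $\theta$-thick with $\dim K\le2$. Lemma 4.1 still gives $L_0=K_0$. The difficulty is that the VECF does not tell edges from other odd-dimensional simplices. We call these *odd simplices*, and we call an odd simplex *large* if it is not an edge.

Suppose that some odd simplex is missing or new. Let $y$ be the highest vertex that is the lowest vertex of such a simplex. We claim that no large simplex of $L$ has a vertex above $y$.

Otherwise, let $p$ be the highest vertex on a large simplex $\sigma\in L$, so that $p$ is above $y$. The upward edges at $p$ agree in $K$ and $L$. Every other odd simplex of $L$ at $p$ has $p$ as its highest vertex; call these simplices *downward*. Let $k$ be the number of downward edges of $K$ at $p$. Subtract the upward edges from the VECF. For each $s$ in the fan, we find that $p$ is highest in direction $s$ on equally many downward simplices of $L$ and downward edges of $K$.

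Taking $s=s_0$ shows that $L$ has $k$ downward simplices at $p$. Adding the counts for $s$ and $-s$ gives $k$ for $K$, and hence also for $L$. So, on every downward simplex of $L$, the vertex $p$ is highest in one of the directions $\pm s$. By (2), for each $\omega$, all edges of such a simplex at $p$ fall in a single bin. Moreover, each bin holds as many downward simplices of $L$ as downward edges of $K$.

Let $b$ be the drift of an edge of $\sigma$ at $p$. For every $\omega$, the bin of $\omega\cdot b$ holds $\sigma$ and at least three of its edges. It therefore holds at least four edges of $K$. However, at most one downward edge of $K$ at $p$ has its drift within $\theta\langle b\rangle/8$ of $b$. Indeed, two such drifts $a,a'$ would satisfy $|a-a'|\le\theta\langle b\rangle/4<\theta\langle a\rangle/2$, contrary to (1). Applying Lemma 2.8 to the remaining edges gives an $\omega$ for which the bin of $\omega\cdot b$ holds at most one edge of $K$. This contradiction proves the claim.

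By the claim, $y$ is the highest lower endpoint of a missing or new edge. Also by the claim, the VECF gives $\operatorname{in}_1(y,-s_0)$, as well as $\operatorname{in}_1(p,s)$ for all $p$ above $y$ and all $s$ in the fan. These are the only indegrees used in the proof of Lemma 4.2, so that proof yields a contradiction.

Thus $K$ and $L$ have the same odd simplices, and in particular $\dim L\le2$. The even counts now determine $\operatorname{in}_2$, and we finish as in Section 4.4. $\square$

## 5 Explicitly Building a Faithful Set

The following construction uses only the type, the parameters $d,\theta,\Delta$, and a number $R$.

**Construction 5.1 (Mercator Grid).**

1. Fix a pole. For Type I, let $\eta=\eta_0(\theta)$ and let $\Omega$ be an $\eta$-dense set of $O(1/\eta)$ points. For Type II, let $\eta=\gamma\theta/20$ and let $\Omega$ be a spread set from Lemma 2.7.
2. Form the fan with $T_\omega=\{\sinh(i\eta):i\in\mathbb Z,\ |i|\le I\}$, where $I=\lceil\eta^{-1}\operatorname{arsinh}(R/\eta)\rceil$.
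3. Apply a uniformly random orthogonal map to the fan.
4. Add $d+1$ independent, uniformly random directions.

**Theorem 5.2 (Logarithmic Faithful Discretization).** *Let $K$ be well-shaped, with edges parallel to at most $\nu$ lines, where $\nu\ge2$. For instance, any $\nu\ge\max\{2,n_1\}$ will do. Let $0<\varepsilon<1$, and let $S$ be given by Construction 5.1 with $R=\nu\sqrt d/\varepsilon$. With probability at least $1-\varepsilon$, the conclusions of Theorem 3.3 hold for $S$. The size of $S$ is*
$$\begin{cases}O_\theta\big(\log(\nu/\varepsilon)\big)&\text{for Type I},\\[3pt]O\big(\theta^{-1}\log\frac{\nu}{\theta\varepsilon}\big)&\text{for Type II with }d=2,\\[3pt]O\big(\theta^{-1}\Delta^2d^{3/2}\log(\Delta d)\log\frac{\Delta d\nu}{\theta\varepsilon}\big)&\text{for Type II in general.}\end{cases}$$
*In particular, for fixed $d,\theta,\Delta$, every well-shaped complex has a faithful set of size $O(\log n)$.*

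*Proof.* Each direction of the rotated fan is uniformly distributed, so almost surely all of them are generic for $K_0$. Almost surely, the directions of Step 4 are vertex-isolating.

An edge with direction vector $x$ fails to be $R$-steep exactly when $|s_0\cdot x|<|x|/R$. By (5), this happens for some edge with probability at most $\nu\sqrt d/R=\varepsilon$. Outside this event the fan is adapted, and Theorem 3.3 applies. Finally,
$$|S|=O\big(d+|\Omega|\,\eta^{-1}\log(R/\eta)\big),$$
and substituting the values from Step 1 gives the stated bounds. $\square$

The bound depends on the number of edge directions, not on the number of edges. This yields families of the kind asked for in [9].

**Corollary 5.3 (Size-Independent Faithful Sets).** *In the sense of Theorem 3.3, the following hold.*

*(i) Fix $d,\theta,\Delta$, and let $\ell\ge2$. A single set of $O(\log\ell)$ directions is faithful for all well-shaped complexes with vertices in $\mathbb Z^d$ and edges of length at most $\ell$.*

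*(ii) Let $K$ be an embedded complex of dimension at most two in $\mathbb R^3$. A single finite set is faithful for all iterated midpoint subdivisions of $K$.*

*Proof.* Each family is countable and uses finitely many edge directions, at most $(2\ell+1)^d$ in (i). So the proof of Theorem 5.2, with $\varepsilon=1/2$, applies to all members at once.

For (ii), we must also check that the subdivisions are uniformly thick. In the $j$th subdivision, simplices have diameter $O(2^{-j})$. Consider the piecewise linear function that is $1$ on the vertices of a simplex $\sigma$ and $0$ on all other vertices. It is $O(2^j)$-Lipschitz on the fixed polyhedron, and it vanishes on every simplex disjoint from $\sigma$. Such simplices are therefore at distance at least a constant times $2^{-j}$ from $\sigma$. $\square$

A few badly shaped simplices do not spoil the result. We handle them individually, by the inclusion–exclusion method of [7]. General position means that any $d+1$ or fewer vertices are affinely independent.

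**Theorem 5.4 (Arbitrary Complexes).** *Let $K$ be in general position, with $\dim K=\kappa<d$. Fix $\theta$, and suppose that at most $\Delta$ of the $\theta$-clear edges meet at any vertex. Call the hollow simplices and the edges that are not $\theta$-clear* exceptional, *and let $\xi$ be their number. With probability at least $1-\varepsilon$, the Type II set of Theorem 5.2 becomes faithful for the VPD and the VBF after adding at most $2^\kappa\xi$ directions.*

*Proof.* Let $\sigma$ be an exceptional $k$-simplex, and let $v\in\sigma$. By general position, some direction is perpendicular to $\sigma$ and places no other vertex at its height. For each $U\subseteq\sigma\setminus\{v\}$, perturb this direction to a generic $s_U$ in which the vertices of $\sigma$ lower than $v$ are exactly those of $U$. We take the perturbations so small that no vertex outside $\sigma$ changes sides relative to $v$. Add these $2^k$ directions.

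For any complex $L$ with vertex set $K_0$,
$$\sum_U(-1)^{k-|U|}\operatorname{in}_k^L(v,s_U)=\mathbf 1[\sigma\in L].$$
Indeed, any other $k$-simplex at $v$ omits a vertex of $\sigma$, and its contributions cancel in pairs.

So a complex $L$ with the same descriptors as $K$ contains all exceptional edges and no hollow simplex of $K$. By Lemma 4.2, $L_1=K_1$. The simplex counts give $\dim L=\kappa$, so a new simplex of least dimension would be hollow. Hence $L\subseteq K$, and the counts give $L=K$. $\square$

## 6 Results for Uniformly Sampled Directions

Most applications sample directions uniformly. We give two guarantees for this practice. Let $\mu$ be the uniform probability measure on $\mathbb S^{d-1}$.

**Theorem 6.1 (A Constant Fraction of Directions).** *There is a $c=c(d,\theta,\Delta)>0$ with the following property. Let $K$ be well-shaped, and let $D$ be a descriptor type to which Theorem 3.3 applies. Then, for every complex $L\ne K$,*
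$$\mu\{s:D(K,s)\ne D(L,s)\}\ge c.$$

Consequently, $O(\log m)$ random directions distinguish any $m$ given well-shaped complexes from one another with high probability, however large the complexes are.

*Proof.* If $L_0\neq K_0$, then almost every direction gives different sets of vertex heights. So assume $L_0=K_0$. Let $Z$ consist of the directions that distinguish $K$ from $L$, their negatives, and the non-generic directions. We show that, if $\mu(Z)$ is small, then some adapted fan avoids $Z$. By Section 4, this contradicts $L\ne K$.

Fix $\eta$ as in Construction 5.1. Call an orthonormal pair $(s_0,\omega)$ *bad* if, on the great circle through $s_0$ and $\omega$, some arc centered at $s_0$ has more than a fraction $\eta/20$ of its length in $Z$. The Hardy–Littlewood maximal inequality on a circle says that the centers of such arcs have normalized measure at most $60/\eta$ times that of $Z$. Averaging over great circles, a random pair is bad with probability at most $60\mu(Z)/\eta$.

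If $\mu(Z)<1/2$, Markov's inequality gives a pole $s_0\notin Z$ for which the bad $\omega$ form at most a fraction $120\mu(Z)/\eta$ of the equator. If $\mu(Z)$ is small enough in terms of $d$ and $\eta$, the remaining $\omega$ contain a finite $\eta$-dense set $\Omega$. This set is spread by Lemma 2.7.

Let $\omega\in\Omega$. We claim that, on the meridian of $\omega$, no interval of Mercator length $\eta/2$ lies in $Z$. Such an interval has a subinterval of Mercator length $\eta/4$ in one hemisphere. Since $Z=-Z$, we may assume that this subinterval is in the upper half of the great circle.

The angle $\alpha$ from $s_0$ and the Mercator height $\psi$ satisfy $d\alpha/d\psi=-\sin\alpha\le-2\alpha/\pi$ there. If the far end of the subinterval is at angle $\alpha_1$, then its angular length is at least
$$\alpha_1\big(1-e^{-\eta/(2\pi)}\big)\ge\alpha_1\eta/8.$$
This is a fraction $\eta/16$ of the arc of length $2\alpha_1$ centered at $s_0$. Because $(s_0,\omega)$ is not bad, the claim follows.

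Finally, $s_0$ is generic, so the edges of $K$ are $R$-steep for some $R$. Choosing one threshold outside $Z$ from each of sufficiently many consecutive intervals of Mercator length $\eta/2$ gives the required fan. $\square$

Theorem 6.1 fixes the competitor before the directions are drawn. The next theorem handles all well-shaped competitors at once. As in [5], it asserts faithfulness within a class.

**Theorem 6.2 (Uniform Sampling Is Faithful Within the Class).** *Let $K$ be a $\theta$-thick flag complex in $\mathbb R^d$ with $n_0\ge2$ vertices, and let $0<\varepsilon<1$. Draw at least $C\log n_0\cdot\log(n_0/\varepsilon)$ independent uniform directions, where $C=C(d,\theta)$. With probability at least $1-\varepsilon$, no other $\theta$-thick flag complex has the same VPDs, or the same VBFs, in these directions.*

*Proof.* Almost surely, the directions are generic and the first $d+1$ of them determine $K_0$. Let $F$ be the set of segments $[p,q]$ between vertices such that every other vertex is at distance at least $\theta|p-q|$ from $[p,q]$. The edges of every $\theta$-thick complex on $K_0$ lie in $F$. As in Lemma 2.5(i), segments of $F$ with a common endpoint make an angle of at least $\theta$. So $F$ has degree at most some $\Delta=\Delta(d,\theta)$. We may assume $F\neq\emptyset$.

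Let $\Phi_s\colon\mathbb R^F\to\mathbb R^{K_0}$ be the linear map that sends edge weights to weighted indegrees in direction $s$. This linear formulation also appears in [2]. We claim that, for every subspace $V\subseteq\mathbb R^F$ and uniform $s$,
$$\mathbb E\operatorname{rank}(\Phi_s|_V)\ge\beta\dim V,\qquad\beta=c'(d,\theta)/\log n_0, \tag{10}$$
where $c'(d,\theta)>0$.

Put $\eta=\gamma\theta/20$, $R=2\sqrt d\,|F|$, and $\Psi=1+\operatorname{arsinh}R$. Choose $s_0$ uniformly, $\omega$ uniformly on its equator, and $\psi$ uniformly in $[-\Psi,\Psi]$. By rotation invariance, $s=s(\omega,\sinh\psi)$ is uniform on the sphere. By (5), with probability at least $1/2$, the pole is generic and all segments of $F$ are $R$-steep. Fix such a pole.

Filter $V$ by the highest vertex that meets the support of a weight vector. Each step of this filtration raises the dimension by at most $\Delta$. So there are at least $\dim V/\Delta$ vertices $v$ that are the highest vertex in the support of some $w_v\in V$. We have $\Phi_s(w_v)(v')=0$ whenever $v'$ is above $v$. By triangularity,
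$$\operatorname{rank}(\Phi_s|_V)\ge\#\{v:\Phi_s(w_v)(v)\ne0\}.$$

Fix such a $v$, and let $b$ be the drift of a segment at $v$ on which $w_v$ is nonzero. Let $\psi_b=\operatorname{arsinh}(\omega\cdot b)$. By (1) and Lemmas 2.7 and 2.8, with probability at least $5/6$, no other downward segment at $v$ has a drift $a$ with $|\operatorname{arsinh}(\omega\cdot a)-\psi_b|\le\eta$. In that case, $\Phi_s(w_v)(v)$ is constant on each of the intervals $(\psi_b-\eta,\psi_b)$ and $(\psi_b,\psi_b+\eta)$, and the two constants differ. It is therefore nonzero with probability at least $\frac56\cdot\frac{\eta}{2\Psi}$. Because $\Psi=O_{d,\theta}(\log n_0)$, this proves (10).

Apply (10) successively to the common kernel of the maps drawn so far. After $m$ directions, this kernel has expected dimension at most $(1-\beta)^m\Delta n_0$, which is at most $\varepsilon$ for suitable $C$. When the kernel is zero, the indegrees determine the edges of any $\theta$-thick complex on $K_0$. A flag complex is determined by its graph and its dimension, and Lemma 2.2 gives the dimension. $\square$

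## 7 Discussion

For well-shaped complexes, the size of a faithful verbose discretization is governed by the quality of the mesh and depends at most logarithmically on its size. The directions can be fixed in advance, and no general position is needed. As in [7], we assume that heights are known exactly.

Several questions remain open.

- We do not know whether the factor $\log n$ in Theorem 5.2 is necessary. By Theorem 6.1, a lower bound cannot come from a single competitor that is visible from few directions.
- The constant $\eta_0(\theta)$ for Type I comes from compactness, whereas the constants for Type II are explicit.
- For non-flag complexes of dimension at least three, or in $\mathbb R^d$ with $d\ge4$, we obtain only Theorem 5.4, which pays for each hollow simplex.
- Our results for the VECT require $K$ to have dimension at most two.
- We do not know whether polylogarithmically many uniform directions are faithful against all complexes, as the Mercator grid is.

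## References

1. R. L. Belton, B. T. Fasy, R. Mertz, S. Micka, D. L. Millman, D. Salinas, A. Schenfisch, J. Schupbach, L. Williams. Reconstructing embedded graphs from persistence diagrams. *Comput. Geom.* 90 (2020). arXiv:1912.08913.
2. F. M. Berisha, N. Sh. Berisha. Certified reconstruction of reduced plane graphs from sampled noisy concise Euler characteristic curves. arXiv:2612.43428.
3. L. M. Betthauser. *Topological Reconstruction of Grayscale Images.* PhD thesis, University of Florida, 2018.
4. G. Cormode, S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. *J. Algorithms* 55 (2005).
5. J. Curry, S. Mukherjee, K. Turner. How many directions determine a shape and other sufficiency results for two topological transforms. *Trans. Amer. Math. Soc. Ser. B* 9 (2022).
6. B. T. Fasy, M. Makarchuk, S. Micka, D. L. Millman. Too many or too few? Sampling bounds for topological descriptors. arXiv:2511.12059.
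7. B. T. Fasy, S. Micka, D. L. Millman, A. Schenfisch, L. Williams. A faithful discretization of verbose directional transforms. arXiv:1912.12759.
8. B. T. Fasy, S. Micka, D. L. Millman, A. Schenfisch, L. Williams. Efficient graph reconstruction and representation using augmented persistence diagrams. arXiv:2212.13206.
9. B. T. Fasy, D. L. Millman, A. Schenfisch. How small can faithful sets be? Ordering topological descriptors. arXiv:2402.13632.
10. R. Ghrist, R. Levanger, H. Mai. Persistent homology and Euler integral transforms. *J. Appl. Comput. Topol.* 2 (2018).
11. M. Gromov, L. Guth. Generalizations of the Kolmogorov–Barzdin embedding estimates. *Duke Math. J.* 161 (2012).
12. M. Mitzenmacher, E. Upfal. *Probability and Computing.* Cambridge University Press, 2005.
13. T. Ophelders, A. Schenfisch. Sweeping orders for simplicial complex reconstruction. arXiv:2501.01901.
14. K. Turner, S. Mukherjee, D. M. Boyer. Persistent homology transform for modeling shapes and surfaces. *Inf. Inference* 3 (2014).

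## Appendix A: Concise Versus Verbose, and the Dependence on Thickness

The two examples below adapt lower-bound arguments of [6, 9] to well-shaped complexes.

**Example A.1 (Concise Descriptors Need Linearly Many Directions).** Let $K$ be the boundary of a regular polygon with $n_0\ge4$ vertices. It is $1$-thick. In any direction, its concise diagram has two points, born at the lowest and highest vertex heights. Deleting a vertex $v$ and joining its neighbors leaves this diagram unchanged, unless $v$ is the unique lowest or the unique highest vertex. A faithful set of concise descriptors therefore has at least $n_0/2$ directions. By Theorem 5.2, $O(\log n_0)$ verbose descriptors suffice.

**Example A.2 (The Factor $1/\theta$ Is Necessary).** Let $a=(0,0)$, $b=(0,\theta)$, $a'=(1,0)$, and $b'=(1,\theta)$. Compare the graph with edges $[a,a'],[b,b']$ to the graph with edges $[a,b'],[b,a']$. They have the same VPD whenever $a$ and $b$ are both strictly lower, or both strictly higher, than $a'$ and $b'$. So only directions within angle $\arctan\theta<\theta$ of the vertical axis can distinguish them.

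Let $K$ consist of $\lfloor\pi/(2\theta)\rfloor$ copies of the first graph, placed far apart and rotated by successive multiples of $2\theta$. Then $K$ is $\theta$-thick. A single direction detects the exchange of edges in at most one copy, so every faithful set has at least $\lfloor\pi/(2\theta)\rfloor$ directions. Hence the bound of Theorem 5.2 for Type II in the plane is optimal up to its logarithmic factor.
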